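# Gröbner bases of toric fiber products by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sullivant proved that, for a linearly independent grading, the lifts of Gröbner bases of two ideals, together with certain 2 × 2 minors, form a pseudo-Gröbner basis of their toric fiber product, and a Gröbner basis after the weight is perturbed. We give a short proof by linear algebra. We check directly that these polynomials generate the product, apply the same statement to the two initial ideals, and compare dimensions.

## 1. The theorem

Let $K$ be a field and let $r,s_i,t_i$ be positive integers. Put
$$X=K[x^i_j],\qquad Y=K[y^i_k],\qquad Z=K[z^i_{jk}]\qquad(i\in[r],\ j\in[s_i],\ k\in[t_i]).$$
Every variable with upper index $i$ has degree $\mathbf a^i$, where $\mathcal A=(\mathbf a^1,\dots,\mathbf a^r)$ is a linearly independent family of integer vectors. By independence, we may identify the degree of a monomial with the vector $\alpha\in\mathbb N^r$ whose entry $\alpha_i$ counts its factors with upper index $i$. "Homogeneous" always refers to this grading. For a homogeneous ideal $N$ in one of these rings, $h_N(\alpha)$ denotes the dimension of the quotient ring in degree $\alpha$. It is finite.

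Define $\phi:Z\to X\otimes_K Y$ by $\phi(z^i_{jk})=x^i_j\otimes y^i_k$. The **toric fiber product** of homogeneous ideals $I\subseteq X$ and $J\subseteq Y$ is
$$I\times_{\mathcal A}J=\ker\bigl(Z\xrightarrow{\ \phi\ }X\otimes Y\to X/I\otimes Y/J\bigr).$$
It is homogeneous, because $\phi(Z_\alpha)\subseteq X_\alpha\otimes Y_\alpha$.

**Quadrics.** Let $\operatorname{Quad}\subseteq\ker\phi$ consist of the binomials
$$z^i_{jk'}z^i_{j'k}-z^i_{jk}z^i_{j'k'}\qquad(j<j',\ k<k').$$

**Lifts.** A nonzero homogeneous $f\in X$ can be written, with distinct monomials and nonzero coefficients, as
$$f=\sum_\nu c_\nu\,x^{i_1}_{j_{\nu1}}\cdots x^{i_d}_{j_{\nu d}},$$
where the upper indices do not depend on $\nu$. Fix any such expression. The lifts of $f$ are
$$f_{\mathbf k}=\sum_\nu c_\nu\,z^{i_1}_{j_{\nu1}k_1}\cdots z^{i_d}_{j_{\nu d}k_d},\qquad \mathbf k\in[t_{i_1}]\times\dots\times[t_{i_d}].$$
They satisfy
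$$\phi(f_{\mathbf k})=f\otimes y_{\mathbf k},\qquad\text{where } y_{\mathbf k}=y^{i_1}_{k_1}\cdots y^{i_d}_{k_d}.\tag{1}$$
Lifts of homogeneous elements of $Y$ are defined symmetrically. For families $F$ in $X$ and $G$ in $Y$ of nonzero homogeneous polynomials, put
$$H(F,G)=\operatorname{Lift}(F)\cup\operatorname{Lift}(G)\cup\operatorname{Quad}.$$

**Weights.** A weight $\omega$ assigns a real number to each variable, and extends additively to monomials. The initial form $\operatorname{in}_\omega p$ is the sum of the terms of $p$ of greatest weight. The ideal $\operatorname{in}_\omega N$ is generated by the initial forms of the elements of $N$. A finite family in $N$ is a **pseudo-Gröbner basis** if its initial forms generate $\operatorname{in}_\omega N$. It is a **Gröbner basis** if, in addition, those initial forms are single terms (see Remark 1).

Weights $\omega_1$ on $X$ and $\omega_2$ on $Y$ induce the weight $w=\phi^*(\omega_1,\omega_2)$ on $Z$, given by
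$$w(z^i_{jk})=\omega_1(x^i_j)+\omega_2(y^i_k).$$
In $X$ and $Y$ we abbreviate $\operatorname{in}_{\omega_1}$ and $\operatorname{in}_{\omega_2}$ to $\operatorname{in}$.

**Theorem.** *Let $F$ and $G$ be finite families of nonzero homogeneous elements of $I$ and $J$. Put $T=I\times_{\mathcal A}J$ and $H=H(F,G)$.*

**(a)** *If $F$ generates $I$ and $G$ generates $J$, then $H$ generates $T$, and $h_T=h_Ih_J$.*

**(b)** *If $F$ and $G$ are pseudo-Gröbner bases of $I$ and $J$ for $\omega_1$ and $\omega_2$, then $H$ is a pseudo-Gröbner basis of $T$ for $w$.*

**(c)** *If $F$ and $G$ are Gröbner bases of $I$ and $J$ for $\omega_1$ and $\omega_2$, and $\operatorname{Quad}$ is a Gröbner basis of $\ker\phi$ for a weight $\omega$, then $H$ is a Gröbner basis of $T$ for $w+\epsilon\omega$, for all sufficiently small $\epsilon>0$.*

Sullivant's main theorem [1, Theorem 2.8] is (b) under the additional hypothesis that $\operatorname{in}I$ and $\operatorname{in}J$ are monomial ideals. Part (c) is his Theorem 2.9, and part (a) is his Corollaries 2.10 and 2.12.

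## 2. Earlier proofs and what is new

**Sullivant's proof** [1] treats $T$ as the contraction $\phi^{-1}(I+J)$. It has four ingredients:

1. the fact that $F\cup G$ is a Gröbner basis of $I+J$, which is usually proved by Buchberger's criterion;
2. a comparison between the initial ideal of a contraction and the contraction of an initial ideal (Lemma 2.2);
3. a computation of the contractions of monomial ideals (Lemmas 2.3 and 2.5);
4. a Gröbner basis of $\ker\phi$, obtained from tableaux and a lexicographic order (Proposition 2.6).

He proves (b) and (c) first, and deduces (a) from them.

**Later work.** Shibuta [2] obtains Sullivant's result within a general theory of contractions. He shows that initial ideals commute with contraction, separately for a graded surjection and for the inclusion of a suitable graded subring. He then treats monomial ideals. To specialize this theory one still needs a Gröbner basis of $I+J$, and generators of certain modules over the subring. Hollering, Johnson, Portakal and Solus [3] extend the contraction method to quasi-independence gluings. Rauh and Sullivant [4] lift Gröbner bases for dependent gradings too, in the case of toric ideals. The simplest proofs I know for arbitrary homogeneous ideals are the contraction proofs in [1] and [2].

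**What is new** is the proof. It reverses the logical order: the statement (a) about generators is checked directly, and the main theorem is (a) applied twice, to $(I,J)$ and to $(\operatorname{in}I,\operatorname{in}J)$.

Ingredients 1–3 do not occur in this proof of the main theorem, and the ideal $I+J$ is never considered. Ingredient 4 shrinks to the fact that transpositions generate a symmetric group. No part of the paper uses a term order, the division algorithm or an S-polynomial. The only fact needed about initial ideals is that they preserve dimensions, and we prove it below.

**Credit for the ingredients.** Certifying a Gröbner basis by its Hilbert function is a standard device; see for example [5]. The identification of $Z/T$ with $\bigoplus_\alpha(X/I)_\alpha\otimes(Y/J)_\alpha$ is in Engström, Kahle and Sullivant [6, Proposition 2.4]; see also [7]. Our computation of the image of the lifts is an elementary case of Shibuta's description of the generators of a contraction. His framework also allows pseudo-Gröbner bases as input, so I claim no priority for the extra generality in (b). That lifting is compatible with initial forms is implicit in [1] and noted in [8]. The count in (c) is one half of the bijection in the proof of [1, Corollary 2.12]. None of these results is assumed here.

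## 3. The proof

We begin with the standard fact about dimensions.

**Lemma.** *For every homogeneous ideal $N$ and every weight $\omega$, the ideal $\operatorname{in}_\omega N$ is homogeneous and $h_{\operatorname{in}_\omega N}=h_N$.*

*Proof.* The initial forms of elements of $N$ span $\operatorname{in}_\omega N$ over $K$, since $m\operatorname{in}_\omega p=\operatorname{in}_\omega(mp)$ for every monomial $m$. Also, $\operatorname{in}_\omega p$ is a sum of initial forms of homogeneous components of $p$. So $\operatorname{in}_\omega N$ is homogeneous, and $(\operatorname{in}_\omega N)_\alpha=\bigoplus_cW_c$, where $W_c$ consists of $0$ and the initial forms of weight $c$ of elements of $N_\alpha$. Filter $N_\alpha$ by greatest weight. Taking the part of weight $c$ gives $N_\alpha^{\le c}/N_\alpha^{<c}\cong W_c$. Now add the dimensions over $c$. ∎

### Proof of (a)

Fix a degree $\alpha$, and let $u\in X_\alpha$ and $v\in Y_\alpha$ be monomials. The monomials of $Z$ with image $u\otimes v$ arise by pairing, for each $i$, the $\alpha_i$ factors $x^i_\bullet$ of $u$ with the $\alpha_i$ factors $y^i_\bullet$ of $v$. Such pairings exist, and any two differ by a sequence of transpositions. A transposition replaces a factor $z^i_{jk}z^i_{j'k'}$ by $z^i_{jk'}z^i_{j'k}$, which changes nothing modulo $\langle\operatorname{Quad}\rangle$. So exactly one class of monomials lies over each basis vector $u\otimes v$, and $\phi$ induces an isomorphism
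$$(Z/\langle\operatorname{Quad}\rangle)_\alpha\cong X_\alpha\otimes Y_\alpha.\tag{2}$$

Let $f\in F$ have degree $\beta$. By (1), the images of its lifts span $f\otimes Y_\beta$. By (2) in degree $\alpha-\beta$, the images of their multiples of degree $\alpha$ therefore span
$$(X_{\alpha-\beta}\otimes Y_{\alpha-\beta})(f\otimes Y_\beta)=X_{\alpha-\beta}f\otimes Y_\alpha .$$
(Both sides are zero if $\alpha-\beta\notin\mathbb N^r$.) Summing over $f$ shows that $\langle\operatorname{Lift}(F)\rangle_\alpha$ maps onto $I_\alpha\otimes Y_\alpha$. Likewise, $\langle\operatorname{Lift}(G)\rangle_\alpha$ maps onto $X_\alpha\otimes J_\alpha$. Hence $\phi$ induces an isomorphism
$$(Z/\langle H\rangle)_\alpha\;\cong\;\frac{X_\alpha\otimes Y_\alpha}{I_\alpha\otimes Y_\alpha+X_\alpha\otimes J_\alpha}\;=\;(X/I)_\alpha\otimes(Y/J)_\alpha .$$
This says that $\langle H\rangle_\alpha=T_\alpha$ and $h_T(\alpha)=h_I(\alpha)h_J(\alpha)$. ∎

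Every homogeneous ideal has a finite homogeneous generating family. So the formula $h_{I\times_{\mathcal A}J}=h_Ih_J$ holds for all homogeneous $I$ and $J$.

### Proof of (b), the main theorem

Passing from $f$ to $f_{\mathbf k}$ keeps the monomials distinct and adds the same number $\omega_2(y_{\mathbf k})$ to the weight of each. Hence $\operatorname{in}_w(f_{\mathbf k})=(\operatorname{in}f)_{\mathbf k}$, where $\operatorname{in}f$ inherits its expression from $f$. The same holds for $G$. The two terms of a quadric have equal $w$-weight. Therefore
$$\operatorname{in}_wH(F,G)=H(\operatorname{in}F,\operatorname{in}G),\tag{3}$$
where initial forms of a family are taken member by member.

The families $\operatorname{in}F$ and $\operatorname{in}G$ generate $\operatorname{in}I$ and $\operatorname{in}J$. By (3) and (a), the initial forms of $H$ generate $L=\operatorname{in}I\times_{\mathcal A}\operatorname{in}J$. Since $H\subseteq T$ by (1), we have $L\subseteq\operatorname{in}_wT$. By (a) and the Lemma,
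$$h_L=h_{\operatorname{in}I}\,h_{\operatorname{in}J}=h_I\,h_J=h_T=h_{\operatorname{in}_wT}.$$
So $L=\operatorname{in}_wT$. ∎

### Proof of (c)

Put $\theta=w+\epsilon\omega$. Each of the finitely many lifts now has a single term of greatest $w$-weight. For small $\epsilon>0$, that term is also its $\theta$-initial form. On quadrics, $\operatorname{in}_\theta=\operatorname{in}_\omega$. So the $\theta$-initial forms of $H$ generate the monomial ideal
$$M=\langle\operatorname{Lift}(\operatorname{in}F),\ \operatorname{Lift}(\operatorname{in}G)\rangle+\operatorname{in}_\omega(\ker\phi)\ \subseteq\ \operatorname{in}_\theta T.$$

Distinct monomials $m,m'$ outside $M$ have distinct images under $\phi$. Otherwise $\operatorname{in}_\omega(m-m')$ would lie in the monomial ideal $M$, and so would $m$ or $m'$.

Let $m$ be a monomial outside $M$, with $\phi(m)=u\otimes v$. Suppose $u\in\operatorname{in}I$. Then the monomial $x^{i_1}_{j_1}\cdots x^{i_d}_{j_d}$ of $\operatorname{in}f$ divides $u$ for some $f\in F$. The $d$ factors of $m$ that supply these variables have product $z^{i_1}_{j_1k_1}\cdots z^{i_d}_{j_dk_d}$ for some $\mathbf k$. Up to a nonzero scalar this is $(\operatorname{in}f)_{\mathbf k}\in M$, a contradiction. So $u\notin\operatorname{in}I$, and likewise $v\notin\operatorname{in}J$.

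Counting the monomials outside $M$ in each degree now gives
$$h_M\le h_{\operatorname{in}I}\,h_{\operatorname{in}J}=h_I\,h_J=h_T=h_{\operatorname{in}_\theta T}.$$
Together with $M\subseteq\operatorname{in}_\theta T$, this forces $M=\operatorname{in}_\theta T$. ∎

## 4. Two remarks

Neither remark is used in the proof.

**Remark 1 (the definition of a Gröbner basis).** Read literally, the definition in [1] asks only that the initial forms generate the initial ideal and that this ideal be monomial. Part (b) contains the main theorem of [1] under this reading as well. The proof of (c) also works under this reading of the hypothesis on $\operatorname{Quad}$, with the conclusion read in the same way.

For $F$ and $G$ in (c), the usual convention that the initial forms are single terms is necessary, and it is used tacitly in [1]. Take $r=1$, $s_1=2$, $t_1=1$, and
$$I=\langle x_1,x_2\rangle,\quad F=(x_1,\ x_1+x_2),\quad J=0,\quad\omega_1=\omega_2=0,\quad\omega=(1,0).$$
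Then $\operatorname{in}F$ generates the monomial ideal $\operatorname{in}I$. But both members of $H=(z_{11},\ z_{11}+z_{21})$ have $\theta$-initial form $z_{11}$, although $z_{21}\in T$.

**Remark 2 (a weight $\omega$ as in (c) exists).** The same count proves this classical fact. Take $\omega(z^i_{jk})=(j-k)^2$. For $j<j'$ and $k<k'$, the weight of $z^i_{jk'}z^i_{j'k}$ exceeds that of $z^i_{jk}z^i_{j'k'}$ by $2(j'-j)(k'-k)>0$. Let $M_0\subseteq\operatorname{in}_\omega(\ker\phi)$ be the ideal generated by these heavier monomials.

A monomial lies outside $M_0$ exactly when, for each $i$, it pairs the indices $j$ in increasing order with the indices $k$ in increasing order. Exactly one such monomial lies over each basis vector $u\otimes v$ of $X_\alpha\otimes Y_\alpha$. By (2), $h_{M_0}=h_{\ker\phi}$, and the Lemma gives $M_0=\operatorname{in}_\omega(\ker\phi)$.
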